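\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newenvironment{Proof}{\noindent{\bf Proof.} }{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\numberwithin{equation}{section}

\begin{document}

\centerline{\Large Steady Navier--Stokes flows in the plane:}
\smallskip
\centerline{\Large the quadratic threshold and the fluid at rest at infinity}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.}
We consider the steady Navier--Stokes equations in the plane with a force $F$ and a prescribed speed $u_\infty$ at infinity. We construct a solution whenever a norm of $F$ is at most $cu_\infty^2$. Earlier results allowed at most the first power of $u_\infty$, and the second power is optimal for flows whose speed is $O(u_\infty)$. For smooth compactly supported forces we also prove uniqueness in the class of the construction. We then remove the largeness of $u_\infty$ in three cases with one mirror symmetry. In particular, every smooth compactly supported mirror symmetric force, whatever its size and resultant, drives a flow that tends to zero at infinity.

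\section{Introduction}

The subject of this paper is the system
\begin{eqnarray}
u\cdot\nabla u-\Delta u+\nabla p&=&F\qquad\textrm{in }\R^2,\label{ns1}\\
\dv u&=&0\qquad\textrm{in }\R^2,\label{ns2}
\end{eqnarray}
for a velocity $u$ and a pressure $p$, together with the condition
\begin{equation}\label{ns3}
u\to u_\infty e_1\qquad\textrm{uniformly as }|z|\to\infty .
\end{equation}
Here $z=(x,y)$, the force $F$ is given, and $u_\infty\ge0$.

The difficulty lies in (\ref{ns3}), as it does for the flow past an obstacle. Leray \cite{Le} constructed exterior flows with finite Dirichlet integral, but in two dimensions this integral does not control the velocity at infinity. Finn and Smith \cite{FS} reached the prescribed limit for small $u_\infty\neq0$ by perturbing the Oseen system. After the work of Gilbarg and Weinberger \cite{GW} and Amick \cite{Am}, Korobkov, Pileckas and Russo \cite{KPR} proved that every solution with finite Dirichlet integral has some uniform limit. If this limit is not zero, the solution has the Oseen wake described by Smith \cite{Sm} and Babenko \cite{Ba}; this is a theorem of Sazonov \cite{Sa}. Korobkov and Ren \cite{KR} identified the limit of Leray's solution at small Reynolds numbers.

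For the whole plane it is convenient to compare results on forces $F=AF_0$ with a fixed profile and a large amplitude $A$. Konieczny and Mucha \cite{KM}, following an idea used by Wittwer \cite{Wi}, treat $x$ as time and take the Fourier transform in $y$. They obtain existence and local uniqueness if
\[
\sup |x|^{1/2}|\xi|^{-1}|\hat F(x,\xi)|\le Cu_\infty^{2\beta-1/2},\qquad \tfrac14<\beta<\tfrac12,
\]
which allows $A\lesssim u_\infty^{s}$ with $s<1/2$. Fujii and Tsurumi \cite{FT} proved well-posedness for small forces in critical anisotropic Besov spaces. The strongest existence theorem we know is due to Guillod, Korobkov and Ren \cite{GKR}. For compactly supported forces it gives (\ref{ns3}) in two situations: when $u_\infty$ is large compared with the $H^{-1}$ norm of $F$, which means $A\lesssim u_\infty$, and when $u_\infty=0$ and $\int F=0$. The estimates behind it were refined in \cite{KR2,KZ}.

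The case $u_\infty=0$, $\int F\ne0$ is that of the Stokes paradox. Formal and numerical work of Guillod and Wittwer \cite{GW1,Gu} predicts a jet. The constructions of decaying solutions in \cite{Ya,Gu,GKR} all require $\int F=0$.

We use the following norms. A hat denotes the Fourier transform in $y$.

\begin{Definition}
Let $\Delta_0$ and $\Delta_j$, $j\ge1$, be the projections on the frequencies $|\xi|\le1$ and $2^{j-1}<|\xi|\le2^j$. We put
\begin{gather*}
\|f\|_{1,2}=\int_\R\|f(x,\cdot)\|_{L^2}\,dx,\qquad \|f\|_{\infty,2}=\sup_x\|f(x,\cdot)\|_{L^2},\\
\|f\|_\X=\sup_x\|f(x,\cdot)\|_{H^{3/4}},\qquad \|f\|_\Y^2=\sum_{j\ge0}\|\Delta_jf\|_{\infty,2}^2 .
\end{gather*}
\end{Definition}
Thus $\|f\|_{\infty,2}\le\|f\|_\Y\le C\|f\|_\X$ and $\|f\|_{L^\infty}\le C\|f\|_\X$. We write
\[
v=u-u_\infty e_1,\qquad \omega=\curl u=\partial_xu_2-\partial_yu_1,\qquad g=\curl F .
\]
Our main result is the following.

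\begin{Theorem}\label{T1}
There are absolute constants $c,C_0>0$ with the following property. Let $u_\infty>0$, let $N_0=\|F\|_{1,2}$ and $N_1=\|g\|_{1,2}$ be finite, and suppose that
\begin{equation}\label{cond}
\sqrt{N_0N_1}\le c\,u_\infty^2 .
\end{equation}
Then (\ref{ns1})--(\ref{ns3}) has a solution satisfying
\begin{equation}\label{est}
\begin{split}
u_\infty\|v\|_{\infty,2}+u_\infty^{1/2}\|\nabla v\|_{L^2}&\le C_0N_0,\\
u_\infty\|\omega\|_{\infty,2}+u_\infty^{1/2}\|\nabla\omega\|_{L^2}&\le C_0N_1,
\end{split}
\end{equation}
and $u_\infty\|v\|_{L^\infty}\le C_0\sqrt{N_0N_1}$.
\end{Theorem}

No symmetry, compact support or vanishing moment is assumed. Condition (\ref{cond}) is invariant under $F\mapsto\ell^{-1}F(\cdot/\ell)$, so at a fixed speed it admits arbitrarily large resultants $\int F$. It asks for more regularity of $F$ than \cite{KM,FT,GKR} do, but it raises the admissible amplitude to $A\sim u_\infty^2$.

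\begin{Theorem}\label{T2}
Let $F=AF_0$, where $A>0$, $F_0\in C_c^\infty$ and $\curl F_0\not\equiv0$.

(i) There is $c(F_0)>0$ such that for $A\le c(F_0)u_\infty^2$ exactly one velocity field solves (\ref{ns1})--(\ref{ns3}) and satisfies (\ref{est}).

(ii) If $u_\infty\ge1$ and (\ref{ns1})--(\ref{ns2}) has a solution with $|u|\le Ku_\infty$, then $A\le C(F_0,K)u_\infty^2$.
\end{Theorem}

Beyond the quadratic threshold a solution therefore cannot be a perturbation of the uniform stream. We can enter that range under one symmetry. Call a vector field \emph{symmetric} if its first component is even in $y$ and its second is odd. Put $\HH=\{y>0\}$ and $\mathcal F=\int_{\R^2}F_1=2\int_\HH yg$.

\begin{Theorem}\label{T3}
Let $F\in C_c^\infty$ be symmetric. Then (\ref{ns1})--(\ref{ns3}) has a smooth symmetric solution with finite Dirichlet integral in each of the following cases:

(i) $u_\infty=0$ and $F$ is arbitrary;

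(ii) $u_\infty\ge0$ is arbitrary and $g\ge0$ in $\HH$;

(iii) $u_\infty\ge0$ is arbitrary, $\mathcal F>0$, and $F=AF_0$ with $0<A\le A_0(F_0)$.
\end{Theorem}

To our knowledge, (i) is the first existence theorem for decaying solutions with prescribed compactly supported forces of nonzero resultant, even small ones. Case (ii) contains every $F=(f,0)$ with $f\ge0$ even in $y$ and nonincreasing in $|y|$, at any amplitude.

The full problem posed in \cite{GKR}, with arbitrary $F$ and arbitrary $u_\infty$, is not settled here. In Theorem \ref{T3} we claim neither uniqueness nor a rate of decay.

The proof of Theorem \ref{T1} keeps the directional view of \cite{Wi,KM}. Instead of treating the convective term as a perturbation, we estimate the fluxes of energy and enstrophy through vertical lines, and the viscosity then drops out of the bounds. The proof of Theorem \ref{T3} uses the head pressure and means over circles as in \cite{GW}, the axis of symmetry as in \cite{Am}, and the energy lost at infinity as in \cite{KR,GKR}. Its new ingredients are a positivity property of the Gilbarg--Weinberger formula for the mean pressure, and barriers which keep the vorticity almost of one sign.

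Section \ref{S2} introduces a damped system and the estimates for it. The theorems are proved in Section \ref{S3}. The technical lemmas used in both sections are collected in Section \ref{S4}.

\section{Auxiliary systems}\label{S2}

We approximate the problem by
\begin{equation}\label{damp}
u\cdot\nabla v-\nu\Delta v+\eps v+\nabla p=\sigma F,\qquad \dv v=0,\qquad u=u_\infty e_1+v,
\end{equation}
where $F\in C_c^\infty$, $\nu>0$, $0<\eps\le1$ and $0\le\sigma\le1$.

\subsection{Construction of the solution}

\begin{Lemma}\label{cont}
There is a connected set of solutions $(\sigma,v)\in[0,1]\times H^2$ of (\ref{damp}) which contains $(0,0)$ and a pair with $\sigma=1$. These $v$ belong to every $H^m$. If $F$ is symmetric, they can be taken symmetric.
\end{Lemma}

\begin{Proof}
Let $V$ be the space of solenoidal fields in $H^1$, symmetric ones in the symmetric case. For $w\in V$, the Lax--Milgram lemma gives a unique solution $v=S(w)\in V$ of the linear problem with drift $u_\infty e_1+w$ and force $F$. It satisfies
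\begin{equation}\label{energy}
\nu\|\nabla v\|_{L^2}^2+\eps\|v\|_{L^2}^2=\int F\cdot v ,
\end{equation}
so $S$ has bounded range. If $w_j\rightharpoonup w$, then $S(w_j)\rightharpoonup S(w)$ by local compactness and uniqueness. By (\ref{energy}) the convergence is strong. Hence $S$ is continuous and compact.

The Leray--Schauder continuation theorem for $v=\sigma S(v)$ gives a connected set in $[0,1]\times V$ joining $(0,0)$ to $\sigma=1$. By elliptic regularity it is bounded in every $H^m$, so it is also connected in $[0,1]\times H^2$.
\end{Proof}

From now on $\sigma$ is absorbed in $F$. We write $u=(\psi_y,-\psi_x)$, $\Phi=p+|u|^2/2$ and $\nabla^\perp=(-\partial_y,\partial_x)$. Then $-\Delta\psi=\omega$ and
\begin{gather}
p=p_F+p_v,\qquad p_F=\Delta^{-1}\dv F,\qquad p_v=-\Delta^{-1}\dv\dv(v\otimes v),\label{pres}\\
L\omega:=-\nu\Delta\omega+u\cdot\nabla\omega+\eps\omega=g,\label{vort}\\
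\nabla\Phi=-\omega\nabla\psi+\nu\nabla^\perp\omega-\eps v+F .\label{bern}
\end{gather}
Both $p_F$ and $p_v$ tend to zero at infinity. For fixed $\xi$, the operator $\Delta^{-1}$ is convolution in $x$ with $-e^{-|\xi||x|}/(2|\xi|)$. Therefore
\begin{equation}\label{kern}
|\widehat{\nabla\Delta^{-1}f}|\le e^{-|\xi||\cdot|}*_x|\hat f|,\qquad
|\widehat{\nabla^2\Delta^{-1}f}|\le C|\hat f|+C|\xi|e^{-|\xi||\cdot|}*_x|\hat f| .
\end{equation}

\subsection{Main estimates}

\begin{Lemma}\label{flux}
Let $u_\infty=1$, $\|F\|_{1,2}\le\delta$ and $\|g\|_{1,2}\le\delta$. If a solution of (\ref{damp}) satisfies $|v|\le1/2$, then
\begin{gather*}
\|\omega\|_{\infty,2}\le4\delta,\qquad \nu\|\nabla\omega\|_{L^2}^2\le4\delta^2,\qquad \nu\|\nabla v\|_{L^2}^2\le\delta\|v\|_{\infty,2},\\
\|p\|_{\infty,2}+\|v\|_\X\le C_1\big(\delta+\|v\|_\X^2\big),
\end{gather*}
where $C_1$ is an absolute constant.
\end{Lemma}

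\begin{Proof}
Choose $x_0$ at which $\int\omega^2dy$ is maximal. Multiply (\ref{vort}) by $\omega$ and integrate over $\{x<x_0\}$. The viscous boundary term is a multiple of $\frac{d}{dx}\int\omega^2dy$, so it vanishes at $x_0$. Since $u_1\ge1/2$,
\[
\tfrac14\|\omega\|_{\infty,2}^2\le\tfrac12\int u_1\omega^2(x_0,y)\,dy\le\delta\|\omega\|_{\infty,2}.
\]
The same argument for (\ref{damp}), at a maximum point of $\int|v|^2dy$, gives
\[
\tfrac14\|v\|_{\infty,2}^2\le\big(\delta+\|p\|_{\infty,2}\big)\|v\|_{\infty,2}.
\]
Integration over the whole plane gives the two gradient bounds.

By (\ref{kern}) and Minkowski's inequality, $\|p_F\|_{\infty,2}\le C\delta$. By Lemma \ref{prod}(b), $\|p_v\|_{\infty,2}\le C\|v\|_\X^2$. Lemma \ref{prod}(a) now gives the bound for $\|v\|_\X$.
\end{Proof}

The next lemma needs no smallness. In it, $u^k$ denotes a symmetric solution with $\eps=\eps_k\to0$, for fixed $F$ and $u_\infty$. We usually omit the index $k$, and we write $r=|z|$.

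\begin{Lemma}\label{sym}
Let $\nu=1$, let $F$ be symmetric and supported in $\{r<R\}$, and put $M=\|F\|_{C^1}$. A symmetric solution of (\ref{damp}), with $D=\|\nabla v\|_{L^2}^2$, satisfies
\begin{equation}\label{apr}
u_1(x,0)^2\le u_\infty^2+C(M+D),\qquad D+\eps\|v\|_{L^2}^2\le CM\big(u_\infty+\sqrt{M+D}\,\big),
\end{equation}
where $C=C(R)$. The quantities $D$, $\eps\|v\|_{L^2}^2$, $\|\nabla\omega\|_{L^2}$ and $\|u\|_{C^m}$ are bounded uniformly in $\eps$, and uniformly for $u_\infty$ and $F$ in bounded sets.

Along a subsequence, $u^k$ converges in $C^\infty_{loc}$ to a symmetric solution $U$ of (\ref{ns1})--(\ref{ns2}) with finite Dirichlet integral. Moreover, for any $r_k\to\infty$,
\begin{equation}\label{axis}
\eps\int_\R|v_1(x,0)|\,dx\to0,\qquad \sup_{|x|\ge r_k}\big|\Phi(x,0)-\tfrac12u_\infty^2\big|\to0 .
\end{equation}
\end{Lemma}

\begin{Proof}
The functions $\omega$ and $\psi$ are odd in $y$. Kato's inequality $L|\omega|\le|g|$, integrated over $\HH$, gives
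\begin{equation}\label{kato}
\int_\R|\omega_y(x,0)|\,dx+\eps\int_\HH|\omega|\le\int_\HH|g| .
\end{equation}
A cut-off on $\rho<r<2\rho$ produces an error of at most $C(1+\|u\|_{L^\infty})\|\omega\|_{L^2(\rho<r<2\rho)}$, which vanishes as $\rho\to\infty$. In particular $\omega\in L^1$, and $\psi-u_\infty y$ is the Green potential of $\omega$ in $\HH$. Hence
\begin{equation}\label{pois}
v_1(x,0)=\frac1\pi\int_\HH\frac{y'\,\omega(z')}{(x-x')^2+y'^2}\,dz',\qquad \int_\R|v_1(x,0)|\,dx\le\int_\HH|\omega| .
\end{equation}

On the axis, (\ref{bern}) reads $\Phi_x=-\omega_y-\eps v_1+F_1$. So $|\Phi(x,0)-u_\infty^2/2|\le CM$. Since $\Delta p_v=2\det\nabla v$, Wente's inequality \cite{We} gives $\|p_v\|_{L^\infty}\le CD$. Also $\|p_F\|_{L^\infty}\le CM$. This proves the first inequality in (\ref{apr}). The second follows from (\ref{energy}) and
\[
\|v\|_{L^2(r<R)}\le C\big(\sup_x|v(x,0)|+\sqrt D\,\big).
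\]
Together they bound $D$ and $\eps\|v\|_{L^2}^2$. Next, $\|\nabla\omega\|_{L^2}^2\le\int g\omega$, and interior regularity bounds $u$ on $\{r\le 2R\}$.

Outside the support of $F$ we have
\[
-\Delta\Phi+u\cdot\nabla\Phi=-\omega^2-\eps\,u\cdot v .
\]
Where $\Phi>u_\infty^2/2+\|p\|_{L^\infty}$, we have $|u|>u_\infty$, so the right-hand side is negative and $\Phi$ has no maximum there. Thus $u$ is bounded. Interior regularity gives the $C^m$ bounds and the limit $U$.

Finally, use Kato's inequality with a cut-off that vanishes for $r<\rho$, where $\rho>R$. This gives
\[
\int_{|x|>2\rho}|\omega_y(x,0)|\,dx+\eps\int_\HH|\omega|\le C\|\omega\|_{L^2(\rho<r<2\rho)}+C\eps\rho .
\]
Letting first $k\to\infty$ and then $\rho\to\infty$, we obtain (\ref{axis}).
\end{Proof}

\section{Main results}\label{S3}

\subsection{The proof of Theorem \ref{T1}}

If $N_1=0$, then $F$ is a gradient and we take $v=0$. Otherwise put $\ell=N_0/N_1$ and pass to $u_\infty^{-1}u(\ell z)$ and $\ell u_\infty^{-2}F(\ell z)$. The rescaled problem has speed $1$ at infinity, viscosity $\nu=(\ell u_\infty)^{-1}$, and
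\[
\|F\|_{1,2}=\|g\|_{1,2}=\delta:=\sqrt{N_0N_1}/u_\infty^2 .
\]
Suppose first that $F\in C_c^\infty$. If $\delta$ is smaller than an absolute constant, then $\|v\|_\X=2C_1\delta$ implies $|v|\le1/2$ and contradicts Lemma \ref{flux}. Hence $\|v\|_\X<2C_1\delta$ on the whole connected set of Lemma \ref{cont}. At $\sigma=1$ we obtain a solution with
\begin{equation}\label{scaled}
\|v\|_\X+\|\omega\|_{\infty,2}+\|p\|_{\infty,2}+\nu^{1/2}\big(\|\nabla v\|_{L^2}+\|\nabla\omega\|_{L^2}\big)\le C\delta .
\end{equation}

A general $F$ can be approximated by smooth compactly supported fields in the norm $\|F\|_{1,2}+\|\curl F\|_{1,2}$. We do this and let $\eps\to0$ at the same time. The solutions are bounded in $H^2_{loc}$, so a subsequence converges to a solution of the undamped system which satisfies (\ref{scaled}).

Since $\nabla v\in H^1$, the field $v$ is uniformly continuous. The one-dimensional inequality $\|f\|_{L^\infty}^2\le2\|f\|_{L^2}\|f'\|_{L^2}$ gives
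\[
\int_{\R^2}|v|^6\le4\|v\|_{\infty,2}^4\|\partial_yv\|_{L^2}^2<\infty .
\]
Thus $v\to0$ uniformly at infinity. Undoing the scaling in (\ref{scaled}) gives the stated estimates. \hfill$\Box$

\subsection{The proof of Theorem \ref{T2}}

For (ii), fix a solenoidal $\varphi\in C_c^\infty$ with $\int F_0\cdot\varphi=1$. Then
\[
A=-\int u\cdot\Delta\varphi-\int u\otimes u:\nabla\varphi\le C(Ku_\infty+K^2u_\infty^2).
\]

For (i), existence follows from Theorem \ref{T1}. We rescale as above. The length $\ell$ depends only on $F_0$, so the rescaled force is $\delta$ times a fixed smooth field, supported in some disc $\{r<R\}$. Constants may depend on this field but not on $\nu$ or $\delta$.

Let $u$ and $\tilde u$ be two solutions satisfying (\ref{est}). They are smooth. By Lemma \ref{prod}(a), each of them satisfies
\begin{equation}\label{two}
\|v\|_\X\le C\delta,\qquad \nu\int_\R\|\nabla v(x,\cdot)\|_{L^\infty}^2dx\le C\nu\|\nabla v\|_{L^2}\|\nabla\omega\|_{L^2}\le C\delta^2 .
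\end{equation}

For each solution we pass to the von Mises variables $(x,\psi)$, in which $y=Y(x,\psi)$. In the rest of the proof, derivatives and norms refer to these variables. The field
\[
Z=(1-1/u_1,\ u_2/u_1)=(1-Y_\psi,\ Y_x)
\]
is solenoidal. It also satisfies (\ref{two}), because $H^{3/4}(\R)$ is stable under bi-Lipschitz changes of variable and under smooth compositions.

Take the scalar product of the momentum equation with $u/u_1$, and divide its second component by $u_1$. The two resulting equations are
\[
\partial_x\mathcal K(Z)+\nabla p=\nu\dv\big(\mathsf a(Z)\nabla Z\big)+\nu\,\mathsf b(Z)(\nabla Z,\nabla Z)+\mathsf m(Z)F(x,Y).
\]
Here $\mathcal K(Z)=\big(\tfrac12(|u|^2-1),u_2\big)$, and $\mathsf a,\mathsf b,\mathsf m$ are universal smooth functions near $0$. Both $\mathcal K'(0)$ and $\mathsf a(0)$ are the identity.

Normalize $\psi$ by $Y(0,0)=0$. Choose the additive constant in $\tilde\psi$ so that $Y-\tilde Y$ has mean zero on the square $Q=[-2R-2,2R+2]^2$. For small $\delta$, both force terms vanish outside $Q$. Put $n=Z-\tilde Z$. Poincar\'e's inequality gives $\|Y-\tilde Y\|_{L^2(Q)}\le C\|n\|_{\infty,2}$.

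Write $\mathcal K(Z)-\mathcal K(\tilde Z)=n+En$, so that $\|E\|_\X\le C\delta$. With $\Lambda=|\nabla Z|+|\nabla\tilde Z|$, subtraction yields
\[
\partial_x(n+En)-\nu\Delta n+\nabla(p-\tilde p)=\nu\dv G+h,
\]
where
\begin{align*}
|G|+|\nabla(En)|&\le C\big(\delta|\nabla n|+\Lambda|n|\big),\\
|h|&\le C\nu\big(\Lambda|\nabla n|+\Lambda^2|n|\big)+C\delta\,\mathbf 1_Q\big(|n|+|Y-\tilde Y|\big).
\end{align*}
The quantity $\mathcal N=\|n\|_\Y+\nu^{1/2}\|\nabla n\|_{L^2}$ is finite. Let $\mathbb P$ be the Helmholtz projection. By (\ref{two}) and Lemma \ref{prod}(b),
\[
\|\mathbb P(En)\|_\Y+\nu^{1/2}\|\nabla\mathbb P(En)\|_{L^2}+\nu^{1/2}\|G\|_{L^2}+\|h\|_{1,2}\le C\delta\mathcal N .
\]
Apply Lemma \ref{oseen} to $n+\mathbb P(En)$, with $G$ replaced by $G-\nabla\mathbb P(En)$. We get $\mathcal N\le C\delta\mathcal N$. For small $\delta$ this forces $n=0$. Hence $Y=\tilde Y$ and $u=\tilde u$. \hfill$\Box$

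\subsection{The proof of Theorem \ref{T3}}\label{S33}

Let $u=u^k$ and $U$ be as in Lemma \ref{sym}, and put $\Omega=\curl U$. We use two known facts about smooth symmetric solutions with finite Dirichlet integral and compactly supported force.

First, $U$ tends uniformly to a constant \cite{KPR}. By symmetry this constant is $ae_1$. We have to show that $a=u_\infty$.

Second, if $a\ne0$, then $U$ has the Oseen asymptotics \cite{Sa,Ba}; see also \cite[Chapter XII]{Ga} and the statement in \cite{GW2}. For $a=1$ this gives the energy equality and the expansion
\begin{gather}
\int|\nabla U|^2=\int F\cdot(U-e_1),\label{eneq}\\
\Omega=\frac{\mathcal F}{4\sqrt\pi}\,\frac{y}{r^{3/2}}\,e^{-(r-x)/2}+O\big(r^{-3/2}\log r\;e^{-(r-x)/4}\big).\label{bab}
\end{gather}

Let $b(r)$ be the mean of $u_1$ over the circle of radius $r$, and set $b(\infty)=u_\infty$. We call a sequence of radii $r_k\to\infty$ \emph{good} if, for every $K>1$,
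\[
\int_{r_k/K<r<Kr_k}\omega^2\to0,\qquad \int_{r=r_k}\big(|\nabla u|+|\nabla\omega|+\eps|v|\big)\,ds\to0 .
\]
The constant sequence $\infty$ also counts as good. The integral of $|\nabla u|^2+|\nabla\omega|^2+\eps|v|^2$ is bounded. So, by the pigeonhole principle and the Cauchy--Schwarz inequality, good radii exist in any intervals $[\alpha_k,\alpha_k']$ with $\alpha_k\to\infty$ and $\alpha_k'/\alpha_k\to\infty$.

On good circles, by (\ref{bern}) and (\ref{axis}),
\begin{equation}\label{good}
u-b(r_k)e_1\to0,\qquad \Phi\to\tfrac12u_\infty^2\qquad\textrm{uniformly.}
\end{equation}
Below, $r_k$ is a good sequence which grows so slowly that $b(r_k)\to a$. We write $\omega_\pm=\max(\pm\omega,0)$.

\medskip\noindent{\bf Case (ii).} The maximum principle gives $\omega\ge0$ in $\HH$. Lemma \ref{circ}(b), applied to the radii $r_k$ and $\infty$, gives $a=u_\infty$.

\medskip\noindent{\bf Case (iii).} We claim that there is $\theta>0$ such that $\omega\ge0$ in $\HH\cap\{r>1/\theta\}$ whenever $A,u_\infty,\eps\le\theta$.

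Otherwise there are solutions with $A,u_\infty,\eps\to0$ and test functions $\varphi\ge0$, whose supports in $\HH$ move to infinity, such that $\int\omega\varphi<0$. By Lemma \ref{sym}, $u\to0$ locally uniformly. Let $h\in H^1_0(\HH)$ solve
\[
-\Delta h-u\cdot\nabla h+\eps h=\varphi .
\]
Then $h>0$ and $\int_\HH gh=\int\omega\varphi<0$. By the Harnack inequality up to the boundary \cite{BCN}, the functions $h/h(0,1)$ are locally bounded in $\overline\HH$. A subsequence converges to a positive harmonic function which vanishes on the axis, hence to $y$. This contradicts $\int_\HH y\curl F_0>0$.

For $u_\infty\le\theta$ we now conclude as in case (ii). For $u_\infty>\theta$ and small $A$, the construction of Theorem \ref{T1} applies in the symmetric class.

\medskip\noindent{\bf Case (i).} Let $u_\infty=0$ and suppose that $a\neq0$. After a reflection in $x$ and the Navier--Stokes scaling, we may assume $a=1$. By (\ref{energy}) and (\ref{eneq}),
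\[
\limsup\int_{r>r_k}|\nabla u|^2\le\int F\cdot U-\int|\nabla U|^2=\mathcal F .
\]
Lemma \ref{circ}(a), for the radii $r_k$ and $\infty$, gives $1\le C\mathcal F$. So $\mathcal F>0$.

Put
\[
d(z)=|x|+y^2,\qquad W(z)=\int_{\R^2}\frac{(1+d(z'))^{-9/10}}{|z-z'|}\,dz' .
\]
The function $(1+d)^{-9/10}$ belongs to $L^s$ for all $s>5/3$. Hence $W$ is bounded and tends to zero at infinity. Along a subsequence, Lemma \ref{neck} provides $T=T_k\to\infty$ and points $x_k$ with $|x_k|=T$ such that
\begin{equation}\label{neg}
u_1(x_k,0)=\tfrac12,\qquad \omega_-\le C(1+d)^{-5/4}+CT^{-5/4}\quad\textrm{in }\HH .
\end{equation}

We may assume $r_k\le T$. Choose good radii $r_k'\in[T^{17/16},T^{9/8}]$ and a subsequence on which $b(r_k')\to b'$. Let $\mathcal A=\HH\cap\{r_k<r<r_k'\}$. By (\ref{neg}),
\[
\int_{\mathcal A}\big(\omega_-^2+\omega_-/r\big)\to0 .
\]

We split the integral (\ref{pois}) for $u_1(x_k,0)$ at $|z'|=r_k'$. In the outer part the kernel differs from $y'/|z'|^2$ by at most $CT/|z'|^2$. By (\ref{mean}) below, this part equals $b(r_k')+O(T/r_k')$. The inner part is at least $-CW(x_k,0)-CT^{-5/4}r_k'$, which tends to zero. Hence $b'\le1/2$. If $b'\ge0$, Lemma \ref{circ}(b) would give $b'=1$. Therefore $b'<0$.

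We now show that a reversed stream is impossible. We have $\psi=0$ on the axis and $\psi_\theta=ru_r$ in polar coordinates. So (\ref{good}) shows that, for large $k$, $\psi>0$ on $\HH\cap\{r=r_k\}$ and $\psi<0$ on $\HH\cap\{r=r_k'\}$. Define a Lipschitz function on $\HH$ by
\[
\zeta=0\ \ (r\le r_k),\qquad \zeta=\min(\psi,0)\ \textrm{ in }\mathcal A,\qquad \zeta=\psi\ \ (r\ge r_k').
\]
Let $O=\HH\cap(\{\zeta\ne0\}\cup\{r>r_k'\})$. Then $\nabla\zeta=\mathbf 1_O\nabla\psi$, so $u\cdot\nabla\zeta=0$. Kato's inequality gives
\[
-\Delta\zeta=\omega\mathbf 1_O+\mu
\]
with a nonnegative measure $\mu$ carried by $\mathcal A$. Test this identity with a cut-off at scale $\rho\geq1$ multiplied by $\min(y/\kappa,1)$, and let $\kappa\to0$. Since $u$ is bounded in $L^\infty$ and $\omega$ in $L^2$, we find $\mu(\{r<\rho\})\le C\rho$.

Next test (\ref{vort}) with $\zeta$. The errors from a cut-off at infinity tend to zero, because $u,\omega,\nabla\omega\in L^2$ and, by Hardy's inequality, $\psi/y\in L^2$. We obtain
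\[
\int_O\omega^2+\int\omega\,d\mu+\eps\int_O|u|^2=0 .
\]
Since $d\ge r-1/4$, a dyadic summation in (\ref{neg}) gives
\[
\int_{\HH\cap\{r>r_k'\}}\omega^2\le\int\omega_-\,d\mu\le Cr_k^{-1/4}+CT^{-5/4}r_k'\to0 .
\]
Lemma \ref{circ}(a), for the radii $r_k'$ and $\infty$, now gives $b'=0$. This contradiction proves that $a=0$. \hfill$\Box$

\section{Main Lemmas}\label{S4}

The first two lemmas serve Theorems \ref{T1} and \ref{T2}.

\begin{Lemma}\label{prod}
(a) If $\dv v=0$, then $\|v\|_\X\le C(\|v\|_{\infty,2}+\|\curl v\|_{\infty,2})$.

(b) We have $\|Ef\|_\Y+\|\nabla^2\Delta^{-1}(Ef)\|_\Y\le C\|E\|_\X\|f\|_\Y$.
\end{Lemma}

\begin{Proof}
(a) The frequencies $|\xi|\le1$ are controlled by $\|v\|_{\infty,2}$. For $|\xi|>1$ we use $v=\nabla^\perp\Delta^{-1}\curl v$, the bound (\ref{kern}), and
\[
|\xi|^{3/4}e^{-|\xi||x|}\le C|x|^{-3/4}e^{-|x|/2}.
\]
The right-hand side is integrable in $x$, so Minkowski's inequality applies.

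(b) The space $H^{3/4}(\R)$ is an algebra. So multiplication by $E(x,\cdot)$ is bounded on $H^{3/4}$ and, by duality, on $H^{-3/4}$. Hence
\[
\|\Delta_j(E\Delta_if)\|_{\infty,2}\le C2^{-3|i-j|/4}\|E\|_\X\|\Delta_if\|_{\infty,2},
\]
which bounds $\|Ef\|_\Y$. By (\ref{kern}), $\nabla^2\Delta^{-1}$ is bounded in $\|\cdot\|_{\infty,2}$ on each block $j\ge1$, uniformly in $j$. On the block $j=0$ we use (\ref{kern}) together with $|\widehat{Ef}|\le C\|E\|_{\infty,2}\|f\|_{\infty,2}$.
\end{Proof}

\begin{Lemma}\label{oseen}
Let $\dv n=0$, $\|n\|_{\infty,2}<\infty$, $\nabla n\in L^2$ and
\[
\partial_xn-\nu\Delta n+\nabla\pi=\nu\dv G+h .
\]
Then $\|n\|_\Y+\nu^{1/2}\|\nabla n\|_{L^2}\le C(\nu^{1/2}\|G\|_{L^2}+\|h\|_{1,2})$, with an absolute constant $C$.
\end{Lemma}

\begin{Proof}
For almost every $\xi$ we have $\hat n(\cdot,\xi)\in H^1(\R)$. Hence $\hat n$ is the convolution of the transform of $\mathbb P(\nu\dv G+h)$ with the decaying solution $k$ of
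\[
k'-\nu k''+\nu\xi^2k=\delta_0 .
\]
By (\ref{kern}), $\mathbb P$ is bounded on $L^1_x$ and $L^2_x$, uniformly in $\xi$. The function $k$ consists of two exponentials, and
\[
\nu\int(k'^2+\xi^2k^2)\,dx=k(0)=\|k\|_{L^\infty}=(1+4\nu^2\xi^2)^{-1/2}\le1 .
\]
Also $\nu(\tau^2+\xi^2)\le|i\tau+\nu(\tau^2+\xi^2)|$ for real $\tau$. Young's inequality and Plancherel's theorem in $x$ therefore give
\[
\|\hat n\|_{L^\infty_x}+\nu^{1/2}\|\widehat{\nabla n}\|_{L^2_x}\le C\big(\nu^{1/2}\|\hat G\|_{L^2_x}+\|\hat h\|_{L^1_x}\big).
\]
It remains to take the norm in $L^2_\xi$.
\end{Proof}

The remaining lemmas are set in the situation of Section \ref{S33}.

\begin{Lemma}\label{circ}
Let $r_k<r_k'\le\infty$ be good radii, let $\mathcal A=\HH\cap\{r_k<r<r_k'\}$, and suppose that $b(r_k)\to b_1$ and $b(r_k')\to b_2$.

(a) We have $|b_1^2-b_2^2|\le C\limsup\int_{\mathcal A}\omega^2$.

(b) If $b_2\ge0$ and $\int_{\mathcal A}(\omega_-^2+\omega_-/r)\to0$, then $b_1=b_2$.
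\end{Lemma}

\begin{Proof}
Put $s=\log r$ and expand
\[
r\omega=\sum_{n\ge1}w_n(s)\sin n\theta,\qquad \psi=\sum_{n\ge1}\psi_n(r)\sin n\theta .
\]
Then $\sum\int w_n^2\,ds=\frac2\pi\int_\HH\omega^2\le C$. Solving $-\Delta\psi=\omega$ mode by mode gives
\begin{gather}
b(r)=u_\infty+\frac12\int_s^\infty w_1\,ds'=u_\infty+\frac1\pi\int_{\HH\cap\{|z'|>r\}}\frac{y'\omega(z')}{|z'|^2}\,dz',\label{mean}\\
\psi_n'(r)=\delta_{n1}b(r)+\frac12\int_\R k_n(s'-s)w_n(s')\,ds'.\nonumber
\end{gather}
Here $k_n(h)=-e^{(n+1)h}$ for $h<0$. For $h>0$ we have $k_1(h)=0$, and $k_n(h)=e^{-(n-1)h}$ if $n\ge2$. In particular $|k_n(h)|\le e^{-|h|}$.

Average the radial component of (\ref{bern}) over a circle outside the support of $F$. The terms $\nabla^\perp\omega$ and $\eps v$ contribute nothing. So the mean $\bar\Phi$ satisfies
\[
\frac{d\bar\Phi}{ds}=-\frac12\sum_nw_n\psi_n' .
\]
We integrate over $I=(\log r_k,\log r_k')$. By (\ref{good}), the left-hand side contributes $o(1)$. The interaction of $I$ with its complement is also $o(1)$, because the radii are good and $k_n$ decays exponentially. Since $w_1=-2\,db/ds$, we arrive at
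\begin{equation}\label{key}
b_1^2-b_2^2+\frac12\sum_n\iint_{I\times I}k_n(s'-s)w_n(s)w_n(s')\,ds\,ds'\to0 .
\end{equation}
This proves (a).

In (b) we may replace $\omega$ by $\omega_+\mathbf 1_{\mathcal A}$. This changes (\ref{key}) and $m:=\frac12\int_Iw_1$ by $o(1)$, so $m\to b_1-b_2$. Hence
\[
b_1^2-b_2^2=2b_2m+\frac12\iint_{s<s'}w_1(s)w_1(s')\,ds\,ds'+o(1).
\]
With $\kappa=e^{s-s'}$, symmetrizing (\ref{key}) gives
\[
2b_2m+\frac12\iint_{s<s'}(1-\kappa^2)\sum_n\kappa^{n-1}w_n(s)w_n(s')\,ds\,ds'\to0 .
\]
For $0<\kappa<1$ and $\theta,\theta'\in(0,\pi)$,
\begin{align*}
\sum_n\kappa^{n-1}\sin n\theta\sin n\theta'&=\frac{(1-\kappa^2)\sin\theta\sin\theta'}{|1-\kappa e^{i(\theta-\theta')}|^2\,|1-\kappa e^{i(\theta+\theta')}|^2}\\
&\ge\frac{1-\kappa^2}{16}\sin\theta\sin\theta' .
\end{align*}
The vorticity is now nonnegative and $b_2m\ge0$. It follows that
\[
\iint_{s<s'}(1-\kappa^2)^2w_1(s)w_1(s')\,ds\,ds'\to0 .
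\]
For any $h>0$, the integral of $w_1(s)w_1(s')$ over $|s-s'|<h$ is at most $2h\int w_1^2\le Ch$. Thus $\limsup m^2\le Ch$ for every $h>0$, and $b_1=b_2$.
\end{Proof}

\begin{Lemma}\label{barrier}
Let $q=(t^2+\psi^4)^{1/2}$ and $\beta\in\{-\frac14,\frac9{10},\frac54\}$. There is a function $B_\beta(t,\psi)$, smooth on $\{\psi\ge0\}\setminus\{0\}$, such that for all $\kappa>0$
\begin{gather*}
B_\beta(\kappa^2t,\kappa\psi)=\kappa^{-2\beta}B_\beta(t,\psi),\\
(\partial_t-\partial_\psi^2)B_\beta=q^{-\beta-1},\qquad B_\beta(t,0)=|t|^{-\beta}.
\end{gather*}
The functions $B_{-1/4}$ and $B_{9/10}$ are positive. The function $B_{5/4}$ is positive where $t\le0$ or $\psi=0$.
\end{Lemma}

\begin{Proof}
Let $\Gamma(t,\psi,\psi')$ be the Dirichlet heat kernel of the half-line and let $P(t,\psi)=\partial_{\psi'}\Gamma(t,\psi,0)$. Both are extended by zero to $t\le0$. Set $\iota=0$ if $\beta<1$ and $\iota=1$ if $\beta>1$. With $q'=q(t',\psi')$, define
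\begin{align*}
B_\beta(t,\psi)={}&\int_\R\big[P(t-t',\psi)-\iota P(t,\psi)\big]|t'|^{-\beta}dt'\\
&+\int_\R\int_0^\infty\big[\Gamma(t-t',\psi,\psi')-\iota\psi'P(t,\psi)\big]q'^{-\beta-1}d\psi'\,dt' .
\end{align*}
As $q'\to0$, the two brackets are $O(|t'|^\iota)$ and $O(\psi'q'^\iota)$. As $q'\to\infty$, the two kernels are $O(|t'|^{-3/2})$ and $O(\psi'q'^{-3/2})$, and the subtracted terms are integrable because $\beta>1$. So the integrals converge.

Away from the origin, $P$ solves the heat equation and vanishes for $\psi=0$. This gives the equation and the boundary values, and smoothness follows from parabolic regularity. Homogeneity and the sign statements are read off from the formula.
\end{Proof}

\begin{Lemma}\label{neck}
Let $u_\infty=0$, $a=1$ and $\mathcal F>0$. Along a subsequence there are $T=T_k\to\infty$ and points $x_k$ with $|x_k|=T$ for which (\ref{neg}) holds.
\end{Lemma}

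\begin{Proof}
Since $d\le r(1+2(r-x))$, the expansion (\ref{bab}) gives, in $\HH$ and for large $d$,
\begin{equation}\label{start}
|\Omega|\le\frac Cd,\qquad \Omega\ge-Cd^{-7/5},\qquad \Omega\ge\frac{c_K}d\ \ \textrm{ if }\ \frac xK\le y^2\le Kx .
\end{equation}

{\it Step 1: the choice of $T$.} We fix a small $\eta>0$ and then a large $\rho$. Let $\chi$ be a cut-off equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
\[
\tau(x)=\chi(x/\sqrt\rho)+\big(1-\chi(x/\sqrt\rho)\big)u_1(x,0),\qquad t(x)=\int_0^x\tau ,
\]
and $\mathcal R_T=\overline\HH\cap\{\rho\le d\le T\}$. Consider the conditions
\begin{gather}
\tau\ge\tfrac12\quad\textrm{on }[-T,T],\label{c1}\\
|u-\tau e_1|+|\tau'|\le\eta,\qquad d^{1/2}|\omega|\le\eta,\qquad \eps d\le\eta\qquad\textrm{on }\mathcal R_T.\label{c2}
\end{gather}

Let $\Psi$ be the stream function of $U$, and let $\tau_U$ be the function $\tau$ built from $U$. We have $U\to e_1$ and $\nabla U\to0$ at infinity. So for large $\rho$ the force vanishes on $\{d\ge\rho\}$, and on this set, for $y\geq0$,
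\[
|U-e_1|+|\tau_U-1|+|\tau_U'|\le\eta/3,\qquad d^{1/2}|\Omega|\le\eta/2,\qquad \Psi/y\ge3/4 .
\]
Hence (\ref{c1})--(\ref{c2}) hold for each fixed $T$ once $k$ is large. For fixed $k$ they fail when $T$ is large. Let $T=T_k$ be the largest value for which they hold. Then $T\to\infty$, and equality occurs either in (\ref{c1}) at $|x|=T$ or in (\ref{c2}) at a point with $d=T$.

\smallskip
{\it Step 2: barriers.} On $\mathcal R_T$ we have $\psi_y=u_1\ge1/4$, and $\psi\ge y/2$ where $d=\rho$. Therefore $t\asymp x$, $\psi\asymp y$ and $q(t,\psi)\asymp d$ on $\mathcal R_T$. The constants here depend only on $\sup|u|$.

For $B=B_\beta(t(x),\psi(x,y))$ we compute
\[
LB=u_1\tau B_t-|u|^2B_{\psi\psi}-\tau'B_t-\tau^2B_{tt}+2\tau u_2B_{t\psi}+\omega B_\psi+\eps B .
\]
By homogeneity, $|\partial_t^i\partial_\psi^jB_\beta|\le Cq^{-\beta-i-j/2}$. So (\ref{c1}) and (\ref{c2}) give
\[
LB\ge\big(\tau^2-C\eta-C\rho^{-1/2}\big)q^{-\beta-1}>0\qquad\textrm{on }\mathcal R_T,
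\]
provided $\eta$ is small and $\rho$ is large.

If $\rho$ is large enough, then for all large $k$
\begin{equation}\label{inner}
|\omega|\le B_{9/10},\qquad \omega\ge-B_{5/4}\qquad\textrm{on }\overline\HH\cap\{d=\rho\}.
\end{equation}
The first inequality follows from $|\Omega|\le C/d$. For the second, Lemma \ref{barrier} and homogeneity show that $B_{5/4}\ge cd^{-5/4}$ outside a region $x/K\le y^2\le Kx$. Outside this region we use $\Omega\ge-Cd^{-7/5}$. Inside it we use $\Omega\ge c_K/d$ and $|B_{5/4}|\le Cd^{-5/4}$.

\smallskip
{\it Step 3: comparison.} Fix a small $\vartheta>0$ and let $m=\sup_{d\ge\vartheta T}|\omega|$. By the maximum principle, this supremum is attained on $\{d=\vartheta T\}$. Recall that $\omega=0$ on the axis and that $B_{-1/4}\asymp d^{1/4}$. Comparison on $\mathcal R_T$, using (\ref{inner}), gives
\[
|\omega|\le B_{9/10}+Cm\,T^{-1/4}B_{-1/4}.
\]
On $\{d=\vartheta T\}$ this says $m\le C(\vartheta T)^{-9/10}+C\vartheta^{1/4}m$. For small $\vartheta$ we conclude that $m\le CT^{-9/10}$. Hence, in the whole plane,
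\begin{equation}\label{abs}
|\omega|\le C(1+d)^{-9/10}+CT^{-9/10}.
\end{equation}

In the same way let $m_-=\sup_{\HH\cap\{d\ge\vartheta T\}}\omega_-$. The supersolution
\[
\omega+B_{5/4}+C\big(m_-+T^{-5/4}\big)T^{-1/4}B_{-1/4}
\]
is nonnegative on $\partial\mathcal R_T$, and hence on $\mathcal R_T$. Evaluation on $\{d=\vartheta T\}$ gives $m_-\le CT^{-5/4}$. This proves the bound for $\omega_-$ in (\ref{neg}).

\smallskip
{\it Step 4: the conditions (\ref{c2}) are strict at $d=T$.} By (\ref{abs}), $T^{1/2}|\omega|\to0$ on $\{d=T\}$. By (\ref{c1}) and (\ref{axis}), $\eps T\to0$. It remains to treat the first condition.

In the disc of radius $T^{3/4}$ about a point $z$, write $u$ as the Biot--Savart field of the vorticity in this disc plus a harmonic field. By (\ref{abs}), the first part is at most $CW+CT^{-3/20}$. So the harmonic part is bounded, and its gradient in the concentric disc of half the radius is at most $CT^{-3/4}$. Therefore
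\begin{equation}\label{osc}
|u(z)-u(z')|\le C\big(W(z)+W(z')+T^{-3/20}\big)\qquad\textrm{if }|z-z'|\le2\sqrt T .
\end{equation}

Let $z_k$ be points with $d(z_k)=T$, and let $\bar x_k$ be their abscissae. After passing to a subsequence there are two cases.

If $|\bar x_k|\to\infty$, then (\ref{osc}) gives $u(z_k)-\tau(\bar x_k)e_1\to0$. It also shows that the oscillation of $u$ on the unit disc about $(\bar x_k,0)$ tends to zero. With the uniform $C^2$ bound this yields $\tau'(\bar x_k)\to0$.

If $\bar x_k$ is bounded, apply (\ref{osc}) with $z'=(\alpha_k,0)$, where $\alpha_k\to\infty$ so slowly that $u(\alpha_k,0)\to e_1$. Then $u(z_k)\to e_1$, while $|\tau-1|+|\tau'|\le\eta/2$ at $\bar x_k$ for large $k$.

In both cases the first condition in (\ref{c2}) is strict at $z_k$ for large $k$. So equality occurs in (\ref{c1}), that is, $u_1(x_k,0)=1/2$ for some $x_k$ with $|x_k|=T$.
\end{Proof}

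\end{document}
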